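\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conte*}{Content}
\numberwithin{equation}{section}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fibers of compactified Ruijsenaars--Schneider systems]{A short proof that the fibers of compactified\\ Ruijsenaars--Schneider systems are smooth and isotropic}
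\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feh\'er and Dullin proved that every fiber of the action map of a compactified trigonometric Ruijsenaars--Schneider system is a connected isotropic submanifold, and identified it with a quotient of a centralizer in $\SU(n)$. We give a short proof of this theorem. Before reduction, the fiber is the inverse image of a single orbit of a compact group under a submersion. The only property of the model needed to see this follows by expanding the traces of the powers of one matrix, regardless of eigenvalue multiplicities. As a by-product, we show that a family of fibers are diffeomorphic to special unitary groups, among them the Lagrangian $\SU(3)$ predicted by Feh\'er and Dullin.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

In a compact toric integrable system all fibers of the momentum map are tori. Several natural systems are nearly toric: their action variables are continuous and fill a convex polytope, but generate a torus action only on a dense open set. For the bending flows of polygons \cite{B} and for the Gelfand--Cetlin systems \cite{BMZ,CKO}, the fibers outside this set are nevertheless smooth and isotropic, and spheres occur among them. Feh\'er and Dullin \cite{FD} found the same behaviour in the compactified trigonometric Ruijsenaars--Schneider systems of Feh\'er and Kluck \cite{FK}, which extend those of \cite{R,FKlim}. This note simplifies the proof of their theorem.

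The systems are defined as follows. Let $G:=\SU(n)$, $n\geq2$, act on $P:=G\times G$ by simultaneous conjugation, and put $\mu(A,B):=ABA^{-1}B^{-1}$. A parameter $0<y<\pi$ is \emph{admissible} if $q:=e^{2\ri y}$ satisfies $q^m\neq1$ for $m=1,\dots,n$. For such $y$, set
\begin{equation}\label{I1}
\mu_0:=\diag(q,\dots,q,q^{1-n}),\qquad K:=G_{\mu_0},\qquad P(\mu_0):=\mu^{-1}(\mu_0)/K,
\end{equation}
where $G_g$ denotes the centralizer of $g$. Then $P(\mu_0)$ is a compact symplectic manifold of dimension $2(n-1)$. The conjugacy classes of $G$ are labelled by the simplex $\cA:=\{\xi\in\bR^n_{\geq0}\mid \xi_1+\dots+\xi_n=\pi\}$, the class of $\xi$ being that of
\begin{equation}\label{I2}
\delta(\xi)=\diag(\delta_1,\dots,\delta_n),\qquad
\delta_1=e^{\frac{2\ri}{n}\sum_j j\xi_j},\qquad \delta_{k+1}=e^{2\ri\xi_k}\delta_k .
\end{equation}
The \emph{action map}, or \emph{momentum map}, $\hat\beta:P(\mu_0)\to\cA$ sends $[(A,B)]$ to the label of the class of $B$. Its image is denoted by $\cA_y$. The parameter $y$ is of type (ii) if $\cA_y$ meets $\partial\cA$, that is, if $B$ can have a repeated eigenvalue. In that case $\hat\beta$ is not everywhere differentiable. The remaining admissible values, of type (i), give toric systems.

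The following is \cite[Theorem 1.3]{FD}. It is stated there for type (ii), but we shall not need to distinguish the types.

\begin{thm}\label{main}
Let $y$ be admissible and $\xi\in\cA_y$. Then $\hat\beta^{-1}(\xi)$ is a connected isotropic embedded submanifold of $P(\mu_0)$. It is diffeomorphic to the smooth quotient $\SU(n)_{\delta(\xi)}/\SU(n)_\xi^{u_0}$, where the subgroup and its action are given by \eqref{T4} and \eqref{T5}.
\end{thm}

The proof in \cite[Section 3.1]{FD} runs through nine lemmas and three theorems. It diagonalizes $B$ and classifies the diagonalizing matrices by a residue calculation, with separate cases for simple and repeated eigenvalues. It then builds a candidate manifold and checks, by means of local sections, that an injective immersion maps it onto the fiber.

The proof below needs none of these steps. Let $\cO$ be the conjugacy class of $\delta(\xi)$. The map
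\begin{equation}\label{I3}
\nu:G\times\cO\to\cO\times\cO,\qquad \nu(A,B):=(ABA^{-1},B),
\end{equation}
is a submersion for every $\xi$, and the constraint $\mu(A,B)=\mu_0$ says that $\nu(A,B)$ has the form $(\mu_0B,B)$. A recursion for traces shows that the pairs of this form in $\cO\times\cO$ make up one $K$-orbit. Smoothness is then an instance of the preimage theorem, and the other assertions are read off from one fiber of $\nu$.

Several ingredients have earlier sources. That fiber of $\nu$ is the set $M(\xi)$ of \cite{FD}, and the observation that the 2-form vanishes on it is taken from there. The single-orbit property is equivalent to \cite[Lemma 3.3]{FD}, whose case of simple eigenvalues goes back to \cite{FKlim,FK}. It is a unitary counterpart of Levelt's rigidity theorem \cite{BH}. The trace recursion by which we prove it is of the kind familiar from the Markov--Krein correspondence \cite{Ke}; see \cite{Si} for rank one perturbations of unitary matrices. The map $\nu$ is essentially a restriction of the momentum map of the unfused double \cite{AMM}. Lane \cite{La} deduced the smoothness of Gelfand--Cetlin fibers from a similar transitivity property.

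The resulting model of the fibers can be evaluated without solving the constraint. We illustrate this by an analogue of the description of the `diamond' Gelfand--Cetlin fibers in \cite{BMZ}.

\begin{prop}\label{propmain}
Let $y$ be admissible and $\xi\in\cA_y$. Suppose that the distinct eigenvalues of $\delta(\xi)$ are $\lambda_j=\lambda_1q^{j-1}$, $j=1,\dots,\ell$, with multiplicities $d_1\leq\dots\leq d_r\geq\dots\geq d_\ell$. Then $\hat\beta^{-1}(\xi)$ is diffeomorphic to $\SU(d_r)$.
\end{prop}

\begin{conte*}
Section \ref{Sec2} completes the definitions and lists the textbook facts that we use. Section \ref{Sec3} contains the entire proof of Theorem \ref{main}. Section \ref{Sec4}, which is not needed for that theorem, proves Proposition \ref{propmain} and applies it to the examples of \cite{FD}. Section \ref{Sec5} has concluding remarks.
\end{conte*}

\section{Background material}\label{Sec2}

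\subsection{The reduced phase space}\label{Sec21}

With $\langle X,Y\rangle:=-\frac12\tr(XY)$, the manifold $P$ carries the 2-form
\begin{equation}\label{T1}
\omega:=\langle A^{-1}\rd A\stackrel{\wedge}{,}\rd B\,B^{-1}\rangle
+\langle \rd A\,A^{-1}\stackrel{\wedge}{,}B^{-1}\rd B\rangle
-\langle (AB)^{-1}\rd(AB)\stackrel{\wedge}{,}(BA)^{-1}\rd(BA)\rangle .
\end{equation}
For admissible $y$, the group $K$ acts on $\mu^{-1}(\mu_0)$ freely modulo the center $\bZ_n$ of $G$ \cite[Section 2]{FK}. By quasi-Hamiltonian reduction \cite{AMM}, $\mu^{-1}(\mu_0)$ is an embedded submanifold of $P$ and the projection $\pi_0:\mu^{-1}(\mu_0)\to P(\mu_0)$ is a surjective submersion. The symplectic form $\omega_{\mu_0}$ of $P(\mu_0)$ is defined by the condition that $\pi_0^*\omega_{\mu_0}$ is the restriction of $\omega$.

Let $e$ be the last standard basis vector of $\bC^n$. We write
\begin{equation}\label{T2}
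\mu_0=q(\one+cE),\qquad E:=ee^\dagger,\qquad c:=q^{-n}-1\neq0 .
\end{equation}

\subsection{The quotient space in Theorem \ref{main}}\label{Sec22}

Following \cite{FD}, put $\hat\mu(y,u):=q(\one+c\,uu^\dagger)$, so that $g\mu_0g^{-1}=\hat\mu(y,ge)$ for $g\in\U(n)$. Choose a unit vector $u_0$ and a matrix $\hat A_0\in G$ with
\begin{equation}\label{T3}
\hat A_0\,\delta(\xi)\hat A_0^{-1}=\hat\mu(y,u_0)\,\delta(\xi).
\end{equation}
Such a choice exists for $\xi\in\cA_y$: if $\mu(A,B)=\mu_0$ and $gBg^{-1}=\delta(\xi)$, take $u_0=ge$ and $\hat A_0=gAg^{-1}$. The subgroup and the action meant in Theorem \ref{main} are
\begin{gather}
\SU(n)_\xi^{u_0}:=G_{\delta(\xi)}\cap G_{\hat\mu(y,u_0)},\label{T4}\\
(X,T)\mapsto \hat A_0^{-1}X\hat A_0\,T\,X^{-1},\qquad X\in\SU(n)_\xi^{u_0},\quad T\in G_{\delta(\xi)}.\label{T5}
\end{gather}
The proof will cover every choice of $u_0$ and $\hat A_0$, and will also show that \eqref{T5} is an action.

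\subsection{Three facts about submersions}\label{Sec23}

All submanifolds are embedded. We use the following standard statements; see \cite{L} for background.
\begin{itemize}
\item[(a)] An orbit of a smooth action of a compact Lie group is a submanifold, and the orbit map is a submersion onto it.
\item[(b)] If $f:M\to N$ is a surjective submersion, then $Y\subset N$ is a submanifold if and only if $f^{-1}(Y)$ is one. In that case $T_xf^{-1}(Y)=(D_xf)^{-1}(T_{f(x)}Y)$, so $f^{-1}(Y)\to Y$ is a submersion. (Locally $f$ is a projection $U\times V\to U$, and $f^{-1}(Y)$ is $(Y\cap U)\times V$.)
\item[(c)] An orbit space $M/H$ has at most one smooth structure that makes $M\to M/H$ a submersion. Thus a surjective submersion $M\to N$ whose fibers are the $H$-orbits identifies $N$ with the smooth quotient $M/H$.
\end{itemize}

\section{The structure of the fibers}\label{Sec3}

Fix an admissible $y$ and $\xi\in\cA_y$. Let $\cO$ be the conjugacy class of $\delta:=\delta(\xi)$, and put
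\begin{equation}\label{G1}
F:=\hat\beta^{-1}(\xi),\qquad \Lambda:=\pi_0^{-1}(F),\qquad
\Gamma:=\{(\mu_0B,B)\mid B\in\cO,\ \mu_0B\in\cO\}.
\end{equation}

\subsection{The set $\Gamma$ is a single orbit}\label{Sec31}

\begin{lem}\label{lem1}
The group $K$ acts transitively on $\Gamma$ by simultaneous conjugation.
\end{lem}

\begin{proof}
Clearly $K$ preserves $\Gamma$. Let $(\mu_0B,B)\in\Gamma$ and put $m_j:=e^\dagger B^je$. By \eqref{T2},
\[
\tr(B+cEB)^k=q^{-k}\tr\delta^k,\qquad k\geq1 .
\]
Multiply out the left-hand side. The term without $E$ is $\tr B^k=\tr\delta^k$. A term with $t\geq1$ factors $E$ equals, by cyclicity of the trace,
\[
c^t\tr(EB^{j_1}\cdots EB^{j_t})=c^t\,m_{j_1}\cdots m_{j_t},\qquad j_i\geq1,\quad j_1+\dots+j_t=k .
\]
Only the $k$ terms with $t=1$ contain $m_k$. Hence
\begin{equation}\label{G2}
kc\,m_k+Q_k(m_1,\dots,m_{k-1})=(q^{-k}-1)\tr\delta^k,
\end{equation}
with a polynomial $Q_k$ that depends only on $k$ and $c$. As $c\neq0$, induction on $k$ shows that the numbers $m_k$ are the same for all points of $\Gamma$.

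Let $(\mu_0B',B')$ be another point of $\Gamma$. For each eigenvalue $\lambda$ of $\delta$, the orthogonal projections onto the $\lambda$-eigenspaces of $B$ and $B'$ are $\phi_\lambda(B)$ and $\phi_\lambda(B')$, for one and the same interpolation polynomial $\phi_\lambda$. Therefore
\[
\|\phi_\lambda(B)e\|^2=e^\dagger\phi_\lambda(B)e=e^\dagger\phi_\lambda(B')e=\|\phi_\lambda(B')e\|^2 .
\]
The two eigenspaces have equal dimension, so some isometry between them sends $\phi_\lambda(B)e$ to $\phi_\lambda(B')e$. The direct sum of these isometries is a unitary matrix $\eta$ with $\eta B\eta^{-1}=B'$ and $\eta e=e$. It commutes with $\mu_0$ by \eqref{T2}, and a scalar multiple of it lies in $K$.
\end{proof}

\subsection{The fibers are smooth, connected and isotropic}\label{Sec32}

\begin{thm}\label{thm2}
The fiber $F$ is a submanifold of $P(\mu_0)$.
\end{thm}

\begin{proof}
The map $\nu$ in \eqref{I3} is a surjective submersion, because its second component is $B$ and, for fixed $B$, its first component is the orbit map $G\to\cO$. The constraint $\mu(A,B)=\mu_0$ reads $ABA^{-1}=\mu_0B$, so
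\begin{equation}\label{G3}
\pi_0^{-1}(F)=\Lambda=\nu^{-1}(\Gamma).
\end{equation}
By Lemma \ref{lem1} and (a), $\Gamma$ is a submanifold. By (b) for $\nu$, the set $\Lambda$ is a submanifold of $G\times\cO$, hence of $P$, hence of $\mu^{-1}(\mu_0)$. Now apply (b) to $\pi_0$.
\end{proof}

\begin{thm}\label{thm3}
Take any $(A_0,B_0)\in\Lambda$ and put $Z:=G_{B_0}$ and $H:=K\cap Z$. Then $F$ is diffeomorphic to the smooth quotient $Z/H$ for the action $(X,T)\mapsto A_0^{-1}XA_0TX^{-1}$. Moreover, $F$ is connected and isotropic.
\end{thm}

\begin{proof}
The fiber of $\nu$ through $(A_0,B_0)$ is
\begin{equation}\label{G4}
S:=\{(A,B)\in\Lambda\mid B=B_0\}=\{(A_0T,B_0)\mid T\in Z\}\simeq Z .
\end{equation}
Since $\nu$ is $K$-equivariant and $\Gamma$ is one orbit, \eqref{G3}, (a) and (b) give
\[
\Lambda=K\cdot S,\qquad T_x\Lambda=T_xS+T_x(K\cdot x)\quad\text{for }x\in S .
\]
The submersion $\pi_0:\Lambda\to F$ is constant on $K$-orbits, so its restriction $f:S\to F$ is still a surjective submersion. An element $X\in K$ takes a point of $S$ into $S$ exactly when it commutes with $B_0$. Thus $H$ acts on $S$, and its orbits are the fibers of $f$. Conjugation by $X\in H$ replaces $T$ in \eqref{G4} by $A_0^{-1}XA_0TX^{-1}$, and the first claim follows from (c).

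Every $T\in Z$ can be diagonalized together with $B_0$, so it lies in a maximal torus of $G$ contained in $Z$. Hence $Z$ is connected, and so is $F=f(S)$.

On $S$ the first two terms of \eqref{T1} vanish, since $\rd B=0$. As $AB=\mu_0BA$, the third has the form $-\langle\theta\stackrel{\wedge}{,}\theta\rangle$ with $\theta=(BA)^{-1}\rd(BA)$, and it vanishes because the inner product is symmetric. Thus $f^*\omega_{\mu_0}=0$. Since $f$ is a submersion onto $F$, the fiber is isotropic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to match the notation. Given $u_0$ and $\hat A_0$ as in \eqref{T3}, pick $g\in\U(n)$ with $ge=u_0$. Then $(A_0,B_0):=(g^{-1}\hat A_0g,\,g^{-1}\delta g)$ lies in $\Lambda$. Conjugation by $g$ turns $Z$, $H$ and the action of Theorem \ref{thm3} into $\SU(n)_{\delta(\xi)}$, \eqref{T4} and \eqref{T5}.
\end{proof}

\section{Examples}\label{Sec4}

\subsection{Fibers diffeomorphic to special unitary groups}\label{Sec41}

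The argument below presents $S/H$ as a balanced product of unitary groups, as Carlson and Lane \cite{CL} did for Gelfand--Cetlin fibers. A resemblance to their work was already noted in \cite[Section 6]{FD}.

\begin{proof}[Proof of Proposition \ref{propmain}]
Let $V_j$ and $V_j'$ be the $\lambda_j$-eigenspaces of $B_0$ and $\mu_0B_0$. Both have dimension $d_j$. Admissibility implies that $q\lambda_\ell$ is not an eigenvalue, so we put $V'_{\ell+1}:=0$ and $d_{\ell+1}:=0$. Since $\mu_0$ acts on $e^\perp$ as the scalar $q$,
\[
W_j:=V_j\cap e^\perp=V'_{j+1}\cap e^\perp,\qquad j=1,\dots,\ell .
\]
For $w\in V'_{j+1}$ we have $B_0w=q\lambda_j\mu_0^{-1}w=\lambda_j(\one+\bar cE)w$. Multiplying by $v^\dagger$ with $v\in V_j$, and using $v^\dagger B_0=\lambda_jv^\dagger$, we get $(v^\dagger e)(e^\dagger w)=0$. So one of $V_j$ and $V'_{j+1}$ equals $W_j$, and $\dim W_j=\min(d_j,d_{j+1})$. Consequently
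\begin{equation}\label{E1}
W_j=V_j\quad\text{for }j<r,\qquad W_j=V'_{j+1}\quad\text{for }j\geq r .
\end{equation}

Up to scalar factors, which do not affect conjugation, $H$ consists of the unitary matrices that commute with $B_0$ and fix $e$. These are the products $X_1\cdots X_{\ell-1}$, where $X_j\in\U(W_j)$ is extended by the identity on $W_j^\perp$. The points of $S$ correspond to the matrices $A\in G$ with $AV_j=V'_j$ for all $j$. With $X_0=X_\ell=\one$, conjugation acts by
\[
A|_{V_j}\mapsto X_{j-1}AX_j^{-1}|_{V_j}.
\]
Require the result to be $A_0|_{V_j}$ for all $j\neq r$. By \eqref{E1}, the conditions for $j=1,\dots,r-1$ can be solved successively for $X_1,\dots,X_{r-1}$, and those for $j=\ell,\dots,r+1$ for $X_{\ell-1},\dots,X_r$. The solution is unique and smooth in $A$. Hence each orbit contains exactly one matrix $A_0T$ with $T\in\SU(V_r)$, extended by the identity on $V_r^\perp$. The smooth map $A\mapsto T$ descends to $F$, where it is inverse to the smooth map $T\mapsto\pi_0(A_0T,B_0)$.
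\end{proof}

\subsection{The vertices considered by Feh\'er and Dullin}\label{Sec42}

A cyclic permutation of $\xi$ multiplies the spectrum of $\delta(\xi)$ by a scalar, so it preserves the hypothesis of Proposition \ref{propmain}.

For $n\geq4$ and $\pi/(n-1)<y<\pi/(n-2)$, the vertices of $\cA_y$ on $\partial\cA$ are listed in \cite[Theorem 5.1]{FD}. Up to cyclic permutation, they have $\xi_1=0$ and $\xi_{2+s}=\pi-(n-2)y$ for some $1\leq s\leq n-3$, all other components being $y$. By \eqref{I2}, the eigenvalues are $\delta_1q^j$ with $s+2-n\leq j\leq s$, and only $\delta_1$ is repeated, with multiplicity two. The fiber is therefore $\SU(2)\simeq S^3$. This recovers \cite[Theorem 5.4]{FD} without the condition $f_s(y)\neq1$ assumed there.

For $n=9$ and admissible $\pi/4<y<\pi/3$, the polytope $\cA_y$ has the vertex
\[
\xi=(0,0,y,0,\pi-3y,4y-\pi,\pi-3y,0,y),
\]
see \cite[Section 5.2]{FD}. Here $\delta(\xi)=\delta_1\diag(1,1,1,q,q,q^{-2},q^2,q^{-1},q^{-1})$, so the multiplicities along the progression are $1,2,3,2,1$. The fiber is diffeomorphic to $\SU(3)$. It is isotropic of dimension $8=n-1$, hence Lagrangian, as predicted in \cite[Section 6]{FD}.

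\section{Summary and outlook}\label{Sec5}

Theorem \ref{main} rests on the recursion \eqref{G2} and the identity \eqref{G3}. The special form of $\mu_0$ is used in its proof only for Lemma \ref{lem1} and for matching the notation. Indeed, let $\mu_0\in G$ be any element such that $K/\bZ_n$ acts freely on $\mu^{-1}(\mu_0)$, and take for $\Gamma$ the $K$-orbit of a pair $(\mu_0B_0,B_0)$ with $(A_0,B_0)\in\mu^{-1}(\mu_0)$. Section \ref{Sec32} then shows, with no change, that fixing the $K$-conjugacy class of $B$ cuts out a connected isotropic submanifold $Z/H$ of $P(\mu_0)$. For the value \eqref{I1}, the spectrum of $B$ already fixes this class.

We have not determined the diffeomorphism types for spectra outside the scope of Proposition \ref{propmain}. Nor does the argument describe a neighbourhood of a fiber, which is the subject of the conjecture in \cite[Section 4.4]{FD}.

\end{document}
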